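\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Stat}{\mathsf{States}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Mov}{\mathsf{Mov}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\Susp}{\mathsf{Susp}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\pref}{\precsim}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\SQ}{\mathsf{SQ}}
\newcommand{\bP}{\beta_2\mathsf{P}}
\newcommand{\qp}{n^{O(\log n)}}
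\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\title{Pure Nash equilibria in concurrent deterministic games:\\ the remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouyer, Brenguier, Markey and Ummels classified the complexity of deciding
whether a concurrent deterministic game has a pure Nash equilibrium. Their
lower and upper bounds differ in four cases, and we give matching bounds in all
four. For Streett objectives the problem is $\PS$-complete with three players
or more, and $\NP$-complete with two. The other three cases are complete for
intermediate classes. For conjunctions or lexicographic combinations of B\"uchi
objectives, the problem is solvable in time $\qp$ and is Turing-equivalent to
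the satisfiability of circuits with $\log^2 n$ inputs. For objectives given by
deterministic B\"uchi or Rabin automata, it is solvable in space $\qp$ and is
hard for time $\qp$. With B\"uchi automata it belongs to $\PS$ if, and only if,
$\DTIME(\qp)\subseteq\PS$.
\end{abstract}

\section{Introduction}

Concurrent games on graphs model systems whose components act simultaneously,
each with a goal of its own. A Nash equilibrium describes a stable behaviour of
such a system: no component gains by being the only one to change its strategy.
Equilibria in pure strategies do not always exist, so the first algorithmic
question is whether a given game has one.

Bouyer, Brenguier, Markey and Ummels~\cite{BBMU15} studied this question for
players who observe states but not actions. A deviation may then have several
possible authors, called suspects, who must all be punished at once. Their
\emph{suspect game} expresses this task as a two-player zero-sum game, and it
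gives the exact complexity of the problem for most of the usual objectives.
Four entries on equilibria in their Tables~1--3 were left with a gap: Streett
objectives, deterministic B\"uchi automata, deterministic Rabin automata, and
B\"uchi objectives under the conjunction or lexicographic preorder. For
conjunctions, they single out the question of whether the problem is in $\Pt$
or $\NP$-hard \cite[Section~3.4]{BBMU15}.

\subsection*{Our contributions}

We prove a completeness result for each of the four entries, in the same model
and with the same encoding; see Table~\ref{tab}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Preferences & Bounds of \cite{BBMU15} & This paper & Fixed degree $d\ge3$\\
\midrule
Streett & $\Pt^{\NP}_{\parallel}$-hard, in $\PS$ & $\PS$-c.\ (Sect.~\ref{sec:streett}) & $\PS$-c.\\
Det.\ B\"uchi automata & $\PS$-hard, in $\EXP$ & $\PS\circ\Q$-c.\ (Sect.~\ref{sec:aut}) & $\PS$-c.\\
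Det.\ Rabin automata & $\PS$-hard, in $\EXP$ & $\PS\circ\SQ$-c.\ (Sect.~\ref{sec:aut}) & $\PS$-c.\\
Conj., lexicogr.\ B\"uchi & $\Pt$-hard, in $\NP$ & $\bP^+$-c.\ (Sect.~\ref{sec:ord}) & in $\Pt$\\
\bottomrule
\end{tabular}
\caption{Existence of a pure Nash equilibrium. The first three rows also hold
for constrained existence. The classes are defined in Section~\ref{sec:classes}.}
\label{tab}
\end{table}

For Streett objectives, the known $\PS$ upper bound is optimal already for three
players. Two players are not enough unless $\NP=\PS$.

The other cases depend on the \emph{degree} $d$ of the game, that is, the largest
number of players who have a choice in the same state. A game of size $n$ has
degree at most $\log n$, and punishing $d$ suspects together involves
$n^{O(d)}$ combinations of their targets or automaton states. This leads to
quasi-polynomial bounds, and our reductions show that they are inherent. The
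three intermediate classes in the table are defined here to state this exactly.
In terms of standard classes, the results read as follows.
\begin{itemize}
\item With deterministic B\"uchi or Rabin automata, the problem is in
$\DSPACE(\qp)$ and is hard for $\DTIME(\qp)$. It is therefore not $\EXP$-hard
unless $\EXP\subseteq\DSPACE(\qp)$. With B\"uchi automata, it is in $\PS$
exactly when $\DTIME(\qp)\subseteq\PS$. If transitions are given by formulas
instead of a table, it becomes $\EXP$-complete.
\item With conjunctions or lexicographic combinations of B\"uchi objectives, the
problem is in $\DTIME(\qp)$, so it is not $\NP$-hard unless all of $\NP$ has
such algorithms. It is in $\Pt$ exactly when $O(\log^2n)$ non-deterministic bits
add no power to polynomial time.
\end{itemize}

\subsection*{Related work}

When the author of a deviation is known, there is only one player to punish.
Ummels~\cite{Umm08} proved that constrained existence is $\NP$-complete in
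turn-based Streett games. Rajasekaran and Vardi~\cite{RV21} obtained
$\PS$-completeness for concurrent games with visible actions, a prescribed set of
winners, and goals given by deterministic finite automata. Bruy\`ere, Filiot,
Grandmont and Raskin~\cite{BFGR26} obtained it for turn-based games with
$\omega$-automatic preferences. In the model of~\cite{BBMU15},
Bhaduri~\cite{Bha25} studied social welfare and Pareto optimality. These results
do not cover the entries above, for which we know of no improvement
on~\cite{BBMU15}. Rajasekaran and Vardi~\cite{RV26} point out that explicit
tables hinder lower bounds, since few players can act simultaneously. Our
reductions in Sections~\ref{sec:aut} and~\ref{sec:ord} use the logarithmically
many that the encoding allows.

Several of our ingredients come from earlier work. From~\cite{BBMU15} we take the
suspect game, the logarithmic bound on the number of suspects, and the gadgets in
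which a modular sum of actions selects the next state. The clause--literal game
of Section~\ref{sec:streett} is familiar from lower bounds for Rabin and
generalised parity games~\cite{EJ88,CHP07}. Letting the outermost recurring
variable decide the winner follows the $\PS$-hardness proof of Hunter and
Dawar for Muller games~\cite{HD05}. Checking each part of a tape with its own
automaton goes back to Kozen~\cite{Koz77}.

\section{Definitions}

Logarithms are in base two. Hardness refers to polynomial-time many-one
reductions unless we say otherwise.

\subsection{Concurrent games and Nash equilibria}

A \emph{concurrent game} $\calG$ has a finite set $\Stat$ of states, an initial
state $s_0$ and a finite set $\Agt$ of players. In state $s$, player $A$ has a
finite non-empty set $\Mov(s,A)$ of actions. A \emph{move} $m$ at $s$ selects one
such action for each player, and leads to the state $\Tab(s,m)$. Finite and
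infinite paths in the resulting graph are \emph{histories} and \emph{plays}. We
write $\Inf(\rho)$ for the set of states that occur infinitely often in $\rho$.
Each player $A$ has a preorder $\pref_A$ on $\Stat^\omega$, her \emph{preference
relation}.

A \emph{strategy} of $A$ maps each history to an action available in its last
state. A \emph{profile} $\sigma$ consists of one strategy per player and
determines a play $\pi$ from $s_0$, its \emph{outcome}. Player $A$ \emph{can
obtain} a play $\rho$ if $\rho$ is the outcome of a profile that differs from
$\sigma$ at most in her strategy. The profile is a \emph{Nash equilibrium} if
$\rho\pref_A\pi$ whenever $A$ can obtain $\rho$. The \emph{NE existence problem}
asks whether there is a Nash equilibrium. In the \emph{constrained} problem, the
outcome must also respect given lower and upper thresholds for each $\pref_A$.

As in~\cite{BBMU15}, $\Tab$ is given as a table with one entry for each state and
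each move at that state. We write $n$ for the size of the input. A player is
\emph{active} in $s$ if she has at least two actions there. The \emph{degree} of
$\calG$ is the least $d\ge1$ such that no state has more than $d$ active players.
Let $\calP$ consist of the sets of players that are all active in a common state;
it is closed under subsets. A state with $e$ active players accounts for at least
$2^e$ entries of the table, so
\begin{equation}\label{eq:size}
d\le\log n\qquad\text{and}\qquad|\calP|\le n.
\end{equation}

\subsection{Preference relations}

An \emph{objective} is a set $\Omega\subseteq\Stat^\omega$. Its owner \emph{wins}
the plays in $\Omega$ and \emph{loses} the others, and $\rho\pref_A\pi$ holds
unless $A$ wins $\rho$ and loses $\pi$. Thresholds then require some players to
win and some to lose.

A \emph{B\"uchi} objective with target $T$ requires $\Inf(\rho)\cap
T\neq\emptyset$. A \emph{Streett} objective is given by a list of pairs $(E,F)$ of
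sets of states; it requires, for each pair, that $\Inf(\rho)$ meet $F$ if it meets
$E$. Its complement is the \emph{Rabin} objective with the same pairs. A
\emph{parity} objective gives each state a priority and requires the least
priority in $\Inf(\rho)$ to be even. B\"uchi and parity objectives can be written
as Streett objectives of polynomial size. An objective may also be the language
of a complete deterministic B\"uchi or Rabin automaton over the alphabet $\Stat$.
We regard a B\"uchi automaton as a Rabin automaton with a single pair
$(E,\emptyset)$.

An \emph{ordered B\"uchi objective} has targets $T_1,\dots,T_k$. The
\emph{payoff} of $\rho$ is the vector in $\{0,1\}^k$ recording which targets meet
$\Inf(\rho)$, and plays are compared through their payoffs. In the
\emph{conjunction} preorder, $v$ is below $w$ if $v\ne(1,\dots,1)$ or
$w=(1,\dots,1)$. In the \emph{lexicographic} preorder, $v$ is below $w$ if $v=w$
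or $v_i<w_i$ at the first index $i$ where they differ.

We use the following facts on turn-based games between two players, Eve and Adam,
with $V$ vertices and $p\ge1$ pairs.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The player with the Rabin objective has a memoryless strategy that
wins from her whole winning region~\cite{Zie98}. Deciding whether she wins is
$\NP$-complete~\cite{EJ88}.
\item\label{F2} The winner can be computed in time $V^{O(p)}\,p!$ \cite{PP06}.
\item\label{F3} Whether a graph has a path from a given vertex that satisfies a
Streett objective is decidable in polynomial time~\cite{EL87}.
\end{enumerate}

\subsection{Complexity classes}\label{sec:classes}

We write $\Q$ for $\DTIME(\qp)$. The class $\bP$ consists of the languages
accepted in polynomial time with $O(\log^2n)$ non-deterministic
bits~\cite{KF80,DT90}. Satisfiability of circuits of size $n$ with at most
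$\log^2n$ inputs is complete for it. We need its closure under monotone
composition, which we define in the style of the sequentially nested
satisfiability problem of~\cite{LMS01}.

\begin{definition}
A \emph{monotone program} of \emph{width} $\ell$ is a list of equations
\[
z_j=\exists y_1\dots y_\ell.\ C_j(z_1,\dots,z_{j-1},y_1,\neg y_1,\dots,y_\ell,\neg y_\ell)
\qquad(1\le j\le r),
\]
where each $C_j$ is a circuit built from constants and binary $\wedge$- and
$\vee$-gates. Its \emph{value} is $z_r$. A language $\calL$ is in $\bP^+$ if one
can compute from $x$, in polynomial time, a monotone program of width
$O(\log^2|x|)$ whose value is $1$ exactly when $x\in\calL$.
\end{definition}

\begin{definition}
A \emph{Streett machine} is an alternating Turing machine that uses space
$O(\log^2n)$ and never halts. Some of its states \emph{request}, and some
\emph{acknowledge}, the number held in a fixed block of $O(\log n)$ work cells. It
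accepts if the existential player can ensure that every number requested
infinitely often is acknowledged infinitely often. The class of languages accepted
by such machines is $\SQ$.
\end{definition}

\begin{definition}
Consider a non-deterministic polynomial-space machine $M$ that has, on input $x$,
an additional tape of $c\lceil\log|x|\rceil^2$ bits, where $c$ is a constant. By
entering a special state, $M$ \emph{asserts} the content $y$ of this tape, and then
carries on. For a class $\calC$, a language $\calL$ is in $\PS\circ\calC$ if there
are such a machine $M$ and a language $\calO\in\calC$ with the following property:
$x\in\calL$ if, and only if, $M$ has an accepting run on $x$ in which every
assertion $y$ is \emph{true}, meaning that $\langle x,y\rangle\in\calO$.
\end{definition}

Informally, $\PS\circ\Q$ is polynomial space with read-only access to a table that
was computed beforehand in time $\qp$.

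\begin{lemma}\label{lem:classes}\hfill
\begin{enumerate}[label=(\alph*)]
\item $\bP\subseteq\bP^+\subseteq\NP\cap\Pt^{\bP}\subseteq\Q$.
\item $\Q\subseteq\SQ\subseteq\EXP\cap\mathsf{co}\NTIME(\qp)$. Each language in $\Q$
has a Streett machine that never acknowledges.
\item For $\calC\in\{\Q,\SQ\}$, we have
$\PS\cup\calC\subseteq\PS\circ\calC\subseteq\EXP\cap\DSPACE(\qp)$. Moreover,
$\PS\circ\calC=\PS$ if, and only if, $\calC\subseteq\PS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first inclusion, take $r=1$ and push negations to the inputs. A program
is evaluated with one $\bP$ query per equation, and each query takes time $\qp$. For
membership in $\NP$, guess one $y$ per equation. By monotonicity the values computed
from these guesses never exceed the true ones, and some guess gives the true ones.

(b) A language in $\Q$ is accepted by an alternating machine that uses space
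$O(\log^2n)$~\cite{CKS81}, and a counter makes all its computations halt. Let it
loop silently after accepting, and request forever after rejecting. For the last
inclusion, the configuration graph of a Streett machine is a Streett game with $\qp$
vertices and polynomially many pairs, so \ref{F1} and \ref{F2} apply.

(c) A language in $\PS$ needs no assertion, and a language in $\calC$ needs one. For
the upper bounds, first decide all $\qp$ possible assertions using~(b). Then search
the configuration graph of $M$, either explicitly or with Savitch's algorithm. If
$\calC\subseteq\PS$, then $M$ can check its assertions itself; the converse follows
from the first inclusion.
\end{proof}

\section{Preliminary results}

We first recall the suspect game, which underlies the upper bounds. We then describe
the games used for all the lower bounds.

\subsection{Outcomes of equilibria}

For a move $m$ at $s$ and a state $t$, let $\Susp(s,m,t)$ be the set of players $A$
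such that $\Tab(s,m')=t$ for some move $m'$ that differs from $m$ at most in the
action of $A$. If $t\ne\Tab(s,m)$, these players are active in $s$, so
$\Susp(s,m,t)\in\calP$.

The \emph{positions} of the suspect game are the pairs $(s,P)\in\Stat\times\calP$. In
one round, Eve chooses a move $m$ at $s$, Adam chooses a state $t$, and the position
becomes $(t,P\cap\Susp(s,m,t))$. An infinite sequence of rounds yields a sequence
$\rho$ of states, starting with that of the initial position, and a limit set
$P_\infty$ of suspects. Given a play $\pi$ and a history $h$, we say that Eve
\emph{defends $\pi$ after $h$} from a position if she can ensure from there that
$h\rho\pref_A\pi$ for all $A\in P_\infty$.

The next lemma restates the correctness theorem of \cite[Section~4.2]{BBMU15} using
only the sets in $\calP$.

\begin{lemma}\label{lem:outcome}
A play $\pi=s_0s_1\cdots$ is the outcome of a Nash equilibrium if, and only if, for
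each $i$ there is a move $m_i$ with $\Tab(s_i,m_i)=s_{i+1}$ such that, for all $t\ne
s_{i+1}$, Eve defends $\pi$ after $s_0\cdots s_i$ from $(t,\Susp(s_i,m_i,t))$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an equilibrium with outcome $\pi$. Put $h=s_0\cdots s_i$ and
$m_i=\sigma(h)$. From $(t,\Susp(s_i,m_i,t))$, after the sequence of states $g$, Eve
plays $\sigma(hg)$. (If $hg$ is not a history, no suspect is left and she plays
arbitrarily.) If $A\in P_\infty$, then every step of $h\rho$ results from changing at
most the action of $A$ in the move prescribed by $\sigma$. So $A$ can obtain $h\rho$,
and $h\rho\pref_A\pi$.

Conversely, a strategy of Eve from a fixed position can be viewed as a function of the
sequence of states, since this sequence determines her earlier moves and the suspects.
Let $\sigma$ play $m_i$ after $s_0\cdots s_i$. Once the history has left $\pi$, let it
follow the strategy of Eve for that first departure. If $A$ can obtain a play other
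than $\pi$, she is a suspect forever along it, so that play is $\pref_A\pi$.
\end{proof}

\subsection{Switch games}

A \emph{switch game} has a distinguished player $B$ and two kinds of states. In a
\emph{choice state}, $B$ alone selects a successor; sinks are choice states with only
a self-loop. A \emph{switch} $v$ has successors $v^0$ and $v^1$, possibly equal, and a
set $J_v$ of players other than $B$. Each player in $J_v\cup\{B\}$ chooses a bit, and
the next state is $v^b$, where $b$ is the sum of these bits modulo~$2$. A switch takes
$2^{|J_v|+1}$ entries in the table.

A play $\rho_0\rho_1\cdots$ \emph{agrees} with a profile $\sigma$ at step $i$ if
$\rho_{i+1}=\Tab(\rho_i,\sigma(\rho_0\cdots\rho_i))$.

\begin{lemma}\label{lem:switch}
Fix a profile $\sigma$ in a switch game. Player $B$ can obtain every play from $s_0$.
A player $A\ne B$ can obtain exactly the plays from $s_0$ that agree with $\sigma$ at
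all steps, except possibly at steps from switches $v$ with $A\in J_v$.
\end{lemma}

\begin{proof}
After a given history, the actions of the other players are fixed by $\sigma$. A
player who takes part in a switch can therefore produce either successor, and $B$ can
produce any successor of a choice state. In all other cases the player has a single
action.
\end{proof}

Let $\calA$ be a turn-based arena with initial vertex $v_0$ in which each vertex of
Adam has one or two successors, and let $e\ge1$. The switch game $\calG(\calA,e)$ has
players $B,A_1,\dots,A_e$. Vertices of Eve become choice states and vertices of Adam
become switches. We add a sink $\bot$ and an initial switch $s_0$ with $s_0^0=\bot$ and
$s_0^1=v_0$. Every switch has $J_v=\{A_1,\dots,A_e\}$. Player $B$ has the B\"uchi
objective with target $\{\bot\}$.

\begin{lemma}\label{lem:reduction}
For any preferences of $A_1,\dots,A_e$, the game $\calG(\calA,e)$ has a Nash
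equilibrium if, and only if, Eve has a strategy in $\calA$ all of whose outcomes $\rho$
satisfy $s_0\rho\pref_{A_j}s_0\bot^\omega$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch}, $B$ can always obtain $s_0\bot^\omega$, so this is the
outcome of any equilibrium. Let Eve copy the choices that $B$ would make in $\calA$. If
$\rho$ is an outcome of this strategy, then each $A_j$ can obtain $s_0\rho$, so
$s_0\rho\pref_{A_j}s_0\bot^\omega$.

Conversely, let $B$ follow the strategy of Eve in choice states, and let everyone play
$0$ in switches. Then $B$ wins. Besides $s_0\bot^\omega$, the other players can only
obtain plays $s_0\rho$ where $\rho$ is an outcome of that strategy.
\end{proof}

\section{Streett objectives}\label{sec:streett}

\begin{theorem}\label{thm:streett}
For Streett objectives, the NE existence problem and the constrained problem are
$\PS$-complete. Hardness holds for three players who have a Streett, a parity and a
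B\"uchi objective respectively. For two players, both problems are $\NP$-complete.
\end{theorem}

Membership in $\PS$ is known, since it holds for all objectives given by Boolean
circuits over $\Inf(\rho)$ \cite[Section~5.5]{BBMU15}. We prove the other claims.

\subsection{Algorithm for two players}

For a player $A$, let $W_A$ be the set of states $t$ such that Eve can ensure from
$(t,\{A\})$ that $A\notin P_\infty$ or $A$ loses $\rho$. This is a Rabin game of
polynomial size. (A player who is never active is never a suspect for a departure from
the outcome, and can be ignored.)

Let $L$ be the set of players who lose $\pi$. We claim that Eve defends $\pi$ from
$(t,P)$, after any history, if and only if $t\in W_A$ for all $A\in P\cap L$. Necessity
is clear, and so is sufficiency when $|P\cap L|\le1$. Suppose $P\cap L=\{A_1,A_2\}$, and
let $\mu_1,\mu_2$ be memoryless winning strategies of Eve for $W_{A_1},W_{A_2}$. In state
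$s$, let Eve give $A_2$ her action in $\mu_1(s)$, and give $A_1$ her action in
$\mu_2(s)$. Whether a player is a suspect does not depend on the action proposed to that
player. Hence, if $A_j\in P_\infty$, then $\rho$ is also an outcome of $\mu_j$ along which
$A_j$ remains a suspect, and $A_j$ loses it. This proves the claim.

By Lemma~\ref{lem:outcome}, a play with set of losers $L$ is the outcome of an equilibrium
exactly when each of its edges $(s,s')$ is produced by a move $m$ such that $t\in W_A$ for
all $t\neq s'$ and all $A\in L\cap\Susp(s,m,t)$.

The algorithm guesses $\mu_1$ and $\mu_2$, and uses \ref{F3} to compute the sets of states
from which they win. These are subsets of $W_{A_1}$ and $W_{A_2}$, with equality for some
guess by~\ref{F1}. It then guesses the set $K=\Inf(\pi)$, which determines $L$, and checks
the thresholds. Using only the edges allowed by the computed sets, it finally checks that
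$K$ is reachable and is the set of states of a closed walk of positive length. This is an
$\NP$ algorithm.

\subsection{Hardness}

For two players, take a Rabin game for Eve on an arena $\calA$. By adding vertices we may
assume that Adam always has at most two choices. In $\calG(\calA,1)$, give $A_1$ the
Streett objective with the same pairs and the further pair $(\{\bot\},\emptyset)$. By
Lemma~\ref{lem:reduction}, there is an equilibrium exactly when Eve wins. This proves
$\NP$-hardness.

For three players, let $\psi=Q_1x_1\cdots Q_px_p.\,\varphi$ be a quantified Boolean formula,
where $\varphi$ is a non-empty conjunction of non-empty clauses. The arena $\calA_\varphi$
has one vertex for each literal. From $v_0$, Adam descends a binary tree to a clause. Eve
then chooses a literal of that clause, and the play returns to $v_0$.

The \emph{leading variable} of a play is the variable $x_i$ of least index such that $x_i$
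or $\neg x_i$ is visited infinitely often. It \emph{oscillates} if both are. A play is
\emph{good} if its leading variable is existential and does not oscillate, or is universal
and oscillates.

\begin{lemma}\label{lem:qbf}
Eve can force a good play in $\calA_\varphi$ if, and only if, $\psi$ is true.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is true. Fix Skolem functions, which give each existential variable as
a function of the earlier universal ones. Eve maintains a valuation of the universal
variables, and extends it by these functions to a valuation that satisfies $\varphi$. In
each clause she chooses a true literal. If its variable is universal, she then flips that
variable and recomputes the existential ones.

Let $x_i$ be the leading variable of an outcome. If $x_i$ is universal, successive visits
to its literals alternate, so it oscillates. If it is existential, the earlier universal
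variables are flipped only finitely often. The value of $x_i$ is then eventually constant,
and it does not oscillate. In both cases the play is good.

Suppose now that $\psi$ is false. Adam maintains a valuation of the existential variables.
He extends it to a valuation that falsifies $\varphi$, using functions that give each
universal variable in terms of the earlier existential ones. He always goes to a false
clause, so Eve has to choose a false literal. If its variable is existential, he flips it
and recomputes the universal ones. By the same argument, the leading variable oscillates if
it is existential and does not if it is universal. No outcome is good.
\end{proof}

It remains to express goodness as the failure of two objectives in
$\calG(\calA_\varphi,2)$. Let $H_i=\{x_j,\neg x_j\mid j<i\}$. Player $A_1$ has the Streett
objective with the pair $(\{\bot\},\emptyset)$ and the pairs
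\begin{align*}
&(\{x_i\},H_i\cup\{\neg x_i\})\ \text{ and }\ (\{\neg x_i\},H_i\cup\{x_i\})&&\text{for existential }x_i,\\
&(\{x_i\},H_i)&&\text{for universal }x_i.
\end{align*}
Player $A_2$ has a parity objective. The literals of $x_i$ have priority $2i+1$, except that
the positive literal has priority $2i+2$ when $x_i$ is universal. The sink $\bot$ has
priority $1$, and all other states have priority $2p+3$. Both players lose $s_0\bot^\omega$.

Let $\rho$ be a play of $\calA_\varphi$ with leading variable $x_i$. The pairs of index
$j<i$ are satisfied vacuously, and those of index $j>i$ are satisfied because $H_j$ meets
$\Inf(\rho)$. So $A_1$ loses $s_0\rho$ exactly when $x_i$ is existential and does not
oscillate, or $x_i$ is universal and the literal $x_i$ is in $\Inf(\rho)$. Player $A_2$ loses
exactly when $x_i$ is existential or $\neg x_i\in\Inf(\rho)$. Thus both lose if, and only if,
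$\rho$ is good. By Lemmas~\ref{lem:reduction} and~\ref{lem:qbf}, there is an equilibrium
exactly when $\psi$ is true. This completes the proof of Theorem~\ref{thm:streett}.

\section{Objectives given as deterministic automata}\label{sec:aut}

In this section we also consider the \emph{compact} encoding of~\cite{LMO08}. There, the
transitions from a state are a list of successors, each guarded by a Boolean formula over
atoms ``player $A$ plays $a$'', and the first true guard is taken.

\begin{theorem}\label{thm:aut}
The NE existence problem and the constrained problem are
\begin{enumerate}[label=(\alph*)]
\item complete for $\PS\circ\Q$ when objectives are given by deterministic B\"uchi automata;
\item complete for $\PS\circ\SQ$ when they are given by deterministic Rabin automata.
\end{enumerate}
For either kind of automata, both problems are
\begin{enumerate}[label=(\alph*),resume]
\item solvable in space $n^{O(d)}$, and $\PS$-complete for each fixed bound $d\ge2$ on the degree;
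\item $\EXP$-complete under the compact encoding.
\end{enumerate}
\end{theorem}

The algorithm of \cite[Section~5.7]{BBMU15} solves a game on the product with all the
automata. We use the full product only to follow a single path. Once a deviation has
occurred, only the automata of the suspects matter.

\subsection{Reduction to a Streett game}

The game $\calD$ has positions $(s,P,q)$, where $(s,P)$ is a position of the suspect game and
$q=(q_A)_{A\in P}$ lists a state of the automaton of each player in $P$. A round is played as
in the suspect game, and the automata of the remaining suspects read the letter $s$. For each
player $A$ and each pair $(E,F)$ of her automaton, the objective of Eve contains the Streett
pair
\[
\bigl(\{(s,P,q)\mid A\in P,\ q_A\in E\},\ \{(s,P,q)\mid A\in P,\ q_A\in F\}\bigr).
\]
The game $\calD$ has size $n^{O(d)}$ and at most $n$ pairs. By~\eqref{eq:size}, a position can
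be written with $O(d\log n)=O(\log^2n)$ bits.

\begin{lemma}\label{lem:product}
Let $L$ be the set of players who lose $\pi$, and let $q_A$ be the state of the automaton of
$A$ after reading $h$. Eve defends $\pi$ after $h$ from $(t,P)$ if, and only if, she wins
$\calD$ from $(t,P\cap L,(q_A)_{A\in P\cap L})$.
\end{lemma}

\begin{proof}
The requirement $h\rho\pref_A\pi$ always holds for $A\notin L$. For $A\in L$, it says that the
run on $\rho$ from $q_A$ is rejecting. Starting from $P\cap L$ instead of $P$ replaces each later
set of suspects by its intersection with $L$. Finally, the pairs of a player are all satisfied
in $\calD$ exactly when she eventually stops being a suspect or her run is rejecting.
\end{proof}

\subsection{Algorithm}

Let $\calO$ be the set of pairs $\langle\calG,y\rangle$ such that $y$ encodes a position from which
Eve wins $\calD$. For B\"uchi automata, all the sets $F$ are empty. Then $\calD$ is a co-B\"uchi
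game, which can be solved in time polynomial in its size, so $\calO\in\Q$.

For Rabin automata, $\calO\in\SQ$. The machine stores one position. In each round it chooses an
entry of the table for the current state existentially, chooses a state universally, and updates
the position by scanning the input. It then goes through the pairs, requesting the number of each
pair whose first set contains the position and acknowledging the number of each pair whose second
set does.

We now describe the machine $M$. It guesses a set $L$ of losers that respects the thresholds. It
stores a vertex $(s,(q_A)_{A\in\Agt})$ of the product of $\calG$ with all the automata, where $q_A$
is the state reached on the current history, $s$ included. Starting from $s_0$, it repeats the
following step:
\begin{enumerate}[label=(\roman*)]
\item guess a move $m$ at $s$;
\item for each $t\ne\Tab(s,m)$, assert the position $(t,P,(q_A)_{A\in P})$, where $P=L\cap\Susp(s,m,t)$;
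\item go to $\Tab(s,m)$ and update the automata.
\end{enumerate}
At a moment of its choice, $M$ saves the current vertex and starts to record the set of states
visited by each automaton. It may stop on any later return to the saved vertex. It accepts if the
recorded sets are rejecting for the players in $L$ and accepting for the others. This takes
polynomial space.

An accepting run with true assertions describes an ultimately periodic play whose set of losers is
$L$. By Lemmas~\ref{lem:outcome} and~\ref{lem:product}, this play is the outcome of an equilibrium.
Conversely, consider the path in the product induced by the outcome of an equilibrium that respects
the thresholds. It has a segment, between two occurrences of the same vertex, that contains exactly
the vertices visited infinitely often. Following the path to the end of this segment, with the moves
of Lemma~\ref{lem:outcome}, gives an accepting run with true assertions. This proves membership in
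(a) and (b).

For (c), each assertion can be checked in space polynomial in the size of $\calD$, by~\ref{F1}.
Savitch's theorem then gives deterministic space $n^{O(d)}$. For (d), the game $\calD$ has exponential
size and at most $n$ pairs, so it is solved in exponential time by~\ref{F2}. The configuration graph of
$M$, now with assertions of polynomial length, also has exponential size.

\subsection{Hardness}

Let $\calL\in\PS\circ\calC$ with $\calC\in\{\Q,\SQ\}$, witnessed by $M$ and $\calO$. Let $N$ be a Streett
machine for $\calO$ with binary branching. If $\calC=\Q$, we choose $N$ without acknowledgements. Given an
input $x$, we build a switch game. Its main path simulates $M$, and a deviation at an assertion starts a
simulation of $N$.

\paragraph{Registers.}
Cut the work tapes of both machines, and the assertion tape, into blocks of $\lceil\log|x|\rceil$ cells,
called \emph{registers}. There are polynomially many registers, each with polynomially many possible
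values. The \emph{inner} registers are those of the assertion tape and of the work tapes of $N$. There are
$O(\log|x|)$ of them. The word $x$ is built into the game, and $N$ reads the second part of its input from
the assertion tape. Thus $N$ uses inner registers only.

\paragraph{States.}
A \emph{control} of a machine consists of its state and the positions of its heads. Each control is a state
of the game, and $s_0$ is the initial control of $M$. One step of a machine is represented as follows.
\begin{enumerate}[label=(\roman*)]
\item Player $B$ announces a value $a$ for each register $r$ that is under a head or, in the case of $N$, meets
the block that holds the number. Each announcement passes through a state labelled $[r=a]$.
\item The announced values determine the available transitions. One is selected by a switch if the step is
universal, and by $B$ otherwise.
\item The play passes through a state labelled $[r:=a']$ for each modified register, where $a'$ is the new
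value. If $N$ requests or acknowledges the announced number $i$, the play also passes through a state
labelled $\mathit{req}(i)$ or $\mathit{ack}(i)$. It then reaches the next control.
\end{enumerate}
The intermediate states remember the constantly many announcements made in the step, so there are polynomially
many of them. If $M$ rejects, if no transition is available, or if a head would leave its tape, the play goes to
a sink.

Each assertion of $M$ is represented by a switch. Its $0$-successor continues the simulation of $M$, and its
$1$-successor is the initial control of $N$. When $M$ accepts, the play enters a chain of switches $e_r$, one for
each register $r$. Their $0$-successors lead along the chain and finally to a sink $\bot$. Their $1$-successors
are a sink $\mathit{out}$. If $\bot$ is not reachable in this graph, then $x\notin\calL$, and the reduction returns
a fixed negative instance. We now assume that $\bot$ is reachable.

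A path from $s_0$ is \emph{faulty on $r$} if it contains a label $[r=a]$ where $a$ differs from the value in the
last preceding label $[r:=a']$, or from the initial content of $r$ if there is no such label. Paths without faults
describe genuine computations. A deterministic automaton of polynomial size detects faults on $r$ by storing the
value of $r$.

\paragraph{Players.}
Besides $B$, there is a player $C$ and a player $A_r$ for each register $r$. We set $J_{e_r}=\{A_r\}$. Every other
switch has the set
\[
J=\{C\}\cup\{A_r\mid r\text{ is an inner register}\}.
\]
Since $|J|=O(\log|x|)$, the table has polynomial size. The objectives are as follows.
\begin{itemize}
\item $B$ wins if the play reaches $\bot$.
\item $A_r$ wins if the play is faulty on $r$ and, in addition, visits $\mathit{out}$ or a control of $N$.
\item $C$ wins if, for some $i$, the label $\mathit{req}(i)$ occurs infinitely often and $\mathit{ack}(i)$ does not.
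\end{itemize}
The first two are recognised by deterministic B\"uchi automata of polynomial size. The third is recognised by a
deterministic Rabin automaton that stores the last state read. It is a B\"uchi condition if $N$ never acknowledges.

\begin{lemma}
This game has a Nash equilibrium if, and only if, $x\in\calL$.
\end{lemma}

\begin{proof}
Suppose $x\in\calL$, and fix an accepting run of $M$ with true assertions. Let everyone play $0$ in switches. Player $B$
announces correct values and follows this run. If the play enters the simulation of $N$ at an assertion $y$, she follows
an accepting strategy of $N$ on $\langle x,y\rangle$. The outcome reaches $\bot$, so $B$ wins. By Lemma~\ref{lem:switch},
every play that another player can obtain respects the choices of $B$. Such a play has no fault, and it acknowledges
infinitely often every number that it requests infinitely often. So no other player can win, and the profile is an
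equilibrium.

Conversely, let $\sigma$ be an equilibrium with outcome $\pi$. By Lemma~\ref{lem:switch}, $\pi$ reaches $\bot$. It therefore
passes through every $e_r$, and all players but $B$ lose it. If $\pi$ were faulty on $r$, then $A_r$ could win by going from
$e_r$ to $\mathit{out}$. Hence $\pi$ describes an accepting run of $M$.

Consider an assertion $y$ of this run, and the prefix $h$ of $\pi$ that ends in the corresponding switch. Let $R$ be the set
of plays that start with $h$, move to the initial control of $N$, and agree with $\sigma$ at all later steps from choice
states. By Lemma~\ref{lem:switch}, \emph{each} player in $J$ can obtain \emph{each} play in $R$. So they all lose all these
plays. As $N$ uses only inner registers, no play in $R$ has a fault. The choices of $B$ thus form a strategy for the
existential player of $N$ on $\langle x,y\rangle$, and $R$ describes all the computations that follow it. Since $C$ loses
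them all, this strategy is accepting. So every assertion is true, and $x\in\calL$.
\end{proof}

This proves hardness in (a) and (b). For $\calL\in\PS$, no assertion is needed and we can omit $N$. The only switches are
then the $e_r$, and the degree is $2$, which gives (c).

For (d), let $\calL\in\EXP$. Take for $N$ an alternating polynomial-space machine for $\calL$~\cite{CKS81}, made to loop as in
Lemma~\ref{lem:classes}(b), and let $M$ make one assertion and accept. The construction and its proof are unchanged, except
that $J$ now has polynomial size. The parity of $|J|+1$ bits has a formula of quadratic size, so the compact encoding can be
produced in polynomial time. This completes the proof of Theorem~\ref{thm:aut}.

\subsection{Applications}

\begin{corollary}
Consider the NE existence problem, constrained or not, with explicit tables and deterministic B\"uchi or Rabin automata.
\begin{enumerate}[label=(\alph*)]
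\item It is equivalent to the truth of quantified Boolean formulas under reductions that run in time $\qp$. It is not
$\EXP$-hard unless $\EXP\subseteq\DSPACE(\qp)$.
\item For B\"uchi automata, it is in $\PS$ if, and only if, $\DTIME(\qp)\subseteq\PS$. For Rabin automata, this inclusion is
necessary, and $\NTIME(\qp)\subseteq\PS$ is sufficient.
\item Unconditionally, it cannot be solved in deterministic time $n^{o(\log n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The problem is $\PS$-hard and lies in $\DSPACE(\qp)$. This class is closed under polynomial-time reductions, and the usual
translation of a space-bounded computation into a quantified formula takes time polynomial in the space bound. This gives
(a). Item (b) follows from Theorem~\ref{thm:aut} and Lemma~\ref{lem:classes}. Since the problem is $\Q$-hard, an algorithm
as in (c) would give $\Q\subseteq\DTIME(n^{\log n})$, contradicting the time hierarchy theorem.
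\end{proof}

\section{Ordered B\"uchi objectives}\label{sec:ord}

In this section each player has at most $k$ B\"uchi targets, ordered by conjunction or lexicographically. The constrained
problem is $\NP$-complete \cite[Section~6.4]{BBMU15}, by a reduction that relies on upper thresholds.

\begin{theorem}\label{thm:ord}
For B\"uchi objectives with the conjunction or lexicographic preorder, the NE existence problem is $\bP^+$-complete, and is
solvable in time $(k+1)^d\,n^{O(1)}$. The same holds in the presence of lower thresholds. Hardness holds for either preorder
alone.
\end{theorem}

\subsection{Solving the suspect game}

Preferences depend only on the states visited infinitely often, so we write $X\pref_AK$ for non-empty sets $X,K$ of states.
We use the following property of the two preorders.

\begin{lemma}\label{lem:cover}
For each player $A$ there are sets $U_{A,0}(K),\dots,U_{A,k}(K)$ of states, defined for all $K\subseteq\Stat$, such that for
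non-empty $X$ and $K$,
\[
X\pref_AK\iff X\subseteq U_{A,i}(K)\text{ for some }i.
\]
The condition $s\in U_{A,i}(K)$ is a monotone formula in the characteristic vector of $K$, computable in polynomial time.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_{k'}$ be the targets of $A$. Put $U_{A,i}(K)=\emptyset$ for $i>k'$. Let $w$ be the payoff of $K$; each $w_j$
is a disjunction of bits of $K$. Below, $1\le i\le k'$. For the conjunction preorder, take
\[
s\in U_{A,0}(K)\iff\bigwedge_jw_j,\qquad s\in U_{A,i}(K)\iff s\notin T_i.
\]
The claim is then the definition of the preorder. For the lexicographic preorder, take
\[
s\in U_{A,0}(K)\iff\bigwedge_j(s\notin T_j\vee w_j),\qquad
s\in U_{A,i}(K)\iff s\notin T_i\wedge w_i\wedge\bigwedge_{j<i}(s\notin T_j\vee w_j).
\]
Let $v$ be the payoff of $X$. Then $X\subseteq U_{A,0}(K)$ says that $v_j\le w_j$ for all $j$, and $X\subseteq U_{A,i}(K)$ says
that $v_i<w_i$ and $v_j\le w_j$ for all $j<i$. One of these conditions holds exactly when $v$ is lexicographically at most $w$.
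\end{proof}

For $P\in\calP$ and a tuple $\iota\in\{0,\dots,k\}^P$, let $U_\iota(K)=\bigcap_{A\in P}U_{A,\iota(A)}(K)$. This is $\Stat$ when $P$ is
empty. Let $W(K)$ be the set of positions from which Eve can ensure that
\[
\Inf(\rho)\subseteq U_\iota(K)\quad\text{for some }\iota\in\{0,\dots,k\}^{P_\infty}.
\]
The set $W(K)$ grows with $K$. By Lemma~\ref{lem:cover}, Eve defends $\pi$ exactly from the positions in $W(\Inf(\pi))$.

We show that $W(K)$ can be built by trying one tuple at a time. For a set $Z$ of positions, let $\Phi_K(Z)$ be the set of positions
$(s,P)$ for which there is $\iota\in\{0,\dots,k\}^P$ such that Eve wins the following safety game from $(s,P)$: all positions after
the initial one must lie in $U_\iota(K)\times\{P\}$ until, if ever, one of them lies in $Z$. The operator $\Phi_K$ is monotone.

\begin{lemma}\label{lem:lfp}
$W(K)$ is the least fixed point of $\Phi_K$.
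\end{lemma}

\begin{proof}
Let $Z$ be the least fixed point. From a position in $\Phi_K(W(K))$, Eve plays the safety game, and changes to a winning strategy if
she reaches $W(K)$. Her goal does not depend on finite prefixes, so she wins. Hence $\Phi_K(W(K))\subseteq W(K)$, and therefore
$Z\subseteq W(K)$.

Now let $(s,P)\notin Z=\Phi_K(Z)$. Safety games are determined. So for each $\iota$, Adam can force the play to a position outside
$U_\iota(K)\times\{P\}$, in one or more rounds and without visiting $Z$. That position is not in $Z$ either, so he can repeat this.
He takes the tuples for the current set of suspects in cyclic order, and starts afresh whenever that set shrinks. Eventually the set
is $P_\infty$. Then, for every tuple $\iota$ over $P_\infty$, some state outside $U_\iota(K)$ is visited infinitely often. Thus
$(s,P)\notin W(K)$.
\end{proof}

\subsection{Algorithm}

An edge $(s,s')$ is \emph{$K$-secure} if there is a move $m$ with $\Tab(s,m)=s'$ such that $(t,\Susp(s,m,t))\in W(K)$ for all $t\ne s'$.
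A $K$-secure edge remains secure when $K$ grows. By Lemma~\ref{lem:outcome}, a play $\pi$ from $s_0$ is the outcome of an equilibrium
exactly when all its edges are $\Inf(\pi)$-secure.

The algorithm of \cite[Section~5.3]{BBMU15} for single B\"uchi objectives refines strongly connected components. We give a fixed-point
form of that idea which uses no negation. For a state $c$, let $\Psi_c(K)$ be the set of states that lie on a closed walk through $c$ of
positive length made of $K$-secure edges. This operator is monotone; let $K_c$ be its greatest fixed point. Lower thresholds, if any, are
given as non-empty sets $X_A$ of states.

\begin{lemma}\label{lem:gfp}
There is an equilibrium that respects the lower thresholds if, and only if, there is a state $c$ such that $K_c\neq\emptyset$, the state $c$
is reachable from $s_0$ by $K_c$-secure edges, and $X_A\pref_AK_c$ for every threshold $X_A$.
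\end{lemma}

\begin{proof}
Let $\pi$ be the outcome of such an equilibrium, let $K=\Inf(\pi)$, and pick $c\in K$. Then $K\subseteq\Psi_c(K)$, so $K\subseteq K_c$. The
three conditions follow by monotonicity.

Conversely, since $K_c=\Psi_c(K_c)\ne\emptyset$, we can concatenate closed walks to get a closed walk through $c$, made of $K_c$-secure
edges, whose set of states is exactly $K_c$. Go from $s_0$ to $c$ by $K_c$-secure edges and repeat this walk forever. The resulting play
$\pi$ has $\Inf(\pi)=K_c$, so it is the outcome of an equilibrium that respects the thresholds.
\end{proof}

We write this test as a monotone program, representing sets by their characteristic vectors. Each $K_c$ is obtained by applying $\Psi_c$ to
$\Stat$ as many times as there are states. Each application needs a set $W(K)$. By Lemma~\ref{lem:lfp}, this set is obtained by applying
$\Phi_K$ to $\emptyset$ as many times as there are positions, which is polynomial by~\eqref{eq:size}.

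Each bit ``$(s,P)\in\Phi_K(Z)$'' is a single equation. Its variables $y$ encode the tuple $\iota$, using at most
$d\lceil\log(k+1)\rceil=O(\log^2n)$ bits. The condition $t\in U_\iota(K)$ is
\[
\bigwedge_{A\in P}\ \bigvee_{0\le i\le k}\bigl(\iota(A)=i\ \wedge\ t\in U_{A,i}(K)\bigr),
\]
where $\iota(A)=i$ is a conjunction of literals. An invalid code gives the empty set, which is harmless by monotonicity. Writing $P'$ for
$P\cap\Susp(u,m,t)$, the safety game is won from $(s,P)$ exactly when $s$ belongs to the greatest fixed point of
\[
Y\ \longmapsto\ \bigl\{u\ \bigm|\ \exists m\,\forall t.\ (t,P')\in Z\ \vee\ \bigl(P'=P\wedge t\in U_\iota(K)\cap Y\bigr)\bigr\}.
\]
The sets $P'$ are known when the program is built. So $|\Stat|$ iterations give a monotone circuit of polynomial size in $Z$, $K$ and the
literals.

Secure edges, reachability, and the conditions of Lemma~\ref{lem:gfp} are all computed by monotone circuits that do not use $y$. The problem
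is therefore in $\bP^+$. Evaluating each equation by trying the at most $(k+1)^d$ tuples gives the time bound.

\subsection{Hardness}

Consider a monotone program with circuits $C_1,\dots,C_r$ and width $\ell\ge1$. Replace the constants by $y_1\vee\neg y_1$ and
$y_1\wedge\neg y_1$. We build an arena $\calA$ with initial vertex $z_r$.

From the vertex $z_j$, the play goes to the output of $C_j$. Eve owns the $\vee$-gates and Adam owns the $\wedge$-gates; the successors of a gate
are its two inputs. An input $z_i$ of $C_j$ is the vertex $z_i$. An input literal $\lambda$ of $C_j$ is a vertex $(j,\lambda)$, from which the
play returns to $z_j$. Vertices other than gates belong to Eve. Along a play, the index $j$ never increases, and literals are visited infinitely
often. Call a play \emph{consistent} if no variable is visited infinitely often with both signs.

\begin{lemma}\label{lem:program}
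Eve can force a consistent play in $\calA$ if, and only if, the program has value $1$.
\end{lemma}

\begin{proof}
Suppose $z_r=1$. For each $j$ with $z_j=1$, Eve fixes a valuation of $y$ that makes $C_j$ true. Inside $C_j$ she always moves to a vertex that is true
under this valuation. The play then visits true vertices only. Its index $j$ is eventually constant, and from then on all visited literals are true
under one valuation.

Suppose $z_r=0$. Adam maintains a valuation of $y$. When the play is at some $z_j$ of value $0$, the circuit $C_j$ is false under that valuation. By
always moving to false vertices, he reaches either some $z_i$ of value $0$ with $i<j$, or a false literal. In the second case he flips the variable of
that literal, and the play returns to $z_j$. Successive visits to a variable thus have opposite signs. Some variable is visited infinitely often, so the
play is not consistent.
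\end{proof}

Let $e=\lceil\sqrt\ell\,\rceil$. Add unused variables so that there are $e^2$ of them, and split them into $e$ blocks of size $e$. In $\calG(\calA,e)$,
player $A_b$ watches block $b$. She has one target for each of the $2^e$ valuations of that block. The target consists of the vertices $(j,\lambda)$ such
that $\lambda$ is a literal of the block that is false under the valuation. We also add $\bot$ to all her targets except the last one.

A play of $\calA$ misses one of her targets from some point on exactly when one valuation satisfies all the literals of block $b$ that occur infinitely
often. Hence a play is consistent if, and only if, no player $A_b$ gets the payoff $(1,\dots,1)$. On $s_0\bot^\omega$, each $A_b$ gets $(1,\dots,1,0)$. In
both preorders, the vectors below this one are exactly those other than $(1,\dots,1)$. By Lemmas~\ref{lem:reduction} and~\ref{lem:program}, the game has an
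equilibrium exactly when the program has value~$1$.

The game is built in time $2^{O(\sqrt\ell)}$ times a polynomial in the size of the program. For $\ell=O(\log^2|x|)$ this is polynomial in $|x|$, which
completes the proof of Theorem~\ref{thm:ord}.

\subsection{Applications}

\begin{corollary}
Consider the NE existence problem for B\"uchi objectives with the conjunction or lexicographic preorder.
\begin{enumerate}[label=(\alph*)]
\item It is polynomial-time Turing-equivalent to the satisfiability of circuits of size $n$ with $\log^2n$ inputs. In particular, it is in $\Pt$ if, and only
if, $\bP=\Pt$.
\item It is solvable in time $\qp$, and in polynomial time when the degree or the number of players is bounded. It is not $\NP$-hard unless
$\NP\subseteq\DTIME(\qp)$.
\item If it is solvable in time $n^{O(\log^{1-\varepsilon}n)}$ for some $0<\varepsilon\le1$, then 3SAT with $\ell$ variables is solvable in time
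$2^{O(\ell^{1-\varepsilon/2})}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (a) and (b) follow from Theorem~\ref{thm:ord} and Lemma~\ref{lem:classes}(a). For (c), a 3SAT instance without repeated clauses is a program with one
equation, width $\ell$ and size polynomial in $\ell$. The reduction turns it into a game with $\log n=O(\sqrt\ell)$.
\end{proof}

The hypothesis that 3SAT has no algorithm in time $2^{O(\ell^{1-\delta})}$ for any $\delta>0$ goes back to Stearns and Hunt~\cite{SH90}, and has survived the
recent refutation of the exponential time hypothesis; see~\cite{MIT26}. Under it, the problem is neither in $\Pt$ nor $\NP$-hard, so neither of the two
answers considered in~\cite{BBMU15} holds.

\section{Conclusion}

\paragraph{Summary.}
Every entry on equilibria in the tables of~\cite{BBMU15} now has matching lower and upper bounds. For Streett objectives, punishing two suspects at once is
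already $\PS$-hard. In the other three cases, the lower bounds of~\cite{BBMU15} are tight when the degree is bounded, and the additional cost in general comes
from having logarithmically many suspects.

\paragraph{Discussion.}
The quasi-polynomial upper bounds depend on the explicit table, as Theorem~\ref{thm:aut}(d) shows. The new lower bounds beyond two players depend on actions being
invisible. We do not prove that the intermediate classes differ from the standard classes around them; this would separate $\Pt$ from $\NP$, or $\PS$ from $\EXP$.
The class $\SQ$ is itself defined by Streett games, and we have no description of it in terms of time and space alone. In particular, we do not know whether the
problem for Rabin automata reduces in polynomial time to the problem for B\"uchi automata, although it does so in time $\qp$.

\begin{thebibliography}{BBMU15}\small

\bibitem[BBMU15]{BBMU15}
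P.~Bouyer, R.~Brenguier, N.~Markey and M.~Ummels.
Pure Nash equilibria in concurrent deterministic games.
\emph{Logical Methods in Computer Science} 11(2:9), 2015. arXiv:1503.06826.

\bibitem[BFGR26]{BFGR26}
V.~Bruy\`ere, E.~Filiot, C.~Grandmont and J.-F.~Raskin.
An automata-based approach to games with $\omega$-automatic preferences.
arXiv:2602.08549, 2026.

\bibitem[Bha25]{Bha25}
P.~Bhaduri.
The complexity of pure strategy relevant equilibria in concurrent games.
arXiv:2505.07501, 2025.

\bibitem[CHP07]{CHP07}
K.~Chatterjee, T.~A.~Henzinger and N.~Piterman.
Generalized parity games. In \emph{FoSSaCS}, LNCS 4423, 2007.

\bibitem[CKS81]{CKS81}
A.~K.~Chandra, D.~C.~Kozen and L.~J.~Stockmeyer.
Alternation. \emph{Journal of the ACM} 28(1), 1981.

\bibitem[DT90]{DT90}
J.~D\'iaz and J.~Tor\'an.
Classes of bounded nondeterminism. \emph{Mathematical Systems Theory} 23, 1990.

\bibitem[EJ88]{EJ88}
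E.~A.~Emerson and C.~S.~Jutla.
The complexity of tree automata and logics of programs. In \emph{FOCS}, 1988.

\bibitem[EL87]{EL87}
E.~A.~Emerson and C.-L.~Lei.
Modalities for model checking: branching time logic strikes back.
\emph{Science of Computer Programming} 8(3), 1987.

\bibitem[HD05]{HD05}
P.~Hunter and A.~Dawar.
Complexity bounds for regular games. In \emph{MFCS}, 2005.

\bibitem[KF80]{KF80}
C.~M.~R.~Kintala and P.~C.~Fischer.
Refining nondeterminism in relativized polynomial-time bounded computations.
\emph{SIAM Journal on Computing} 9(1), 1980.

\bibitem[Koz77]{Koz77}
D.~Kozen.
Lower bounds for natural proof systems. In \emph{FOCS}, 1977.

\bibitem[LMO08]{LMO08}
F.~Laroussinie, N.~Markey and G.~Oreiby.
On the expressiveness and complexity of ATL.
\emph{Logical Methods in Computer Science} 4(2), 2008.

\bibitem[LMS01]{LMS01}
F.~Laroussinie, N.~Markey and Ph.~Schnoebelen.
Model checking CTL$^+$ and FCTL is hard. In \emph{FoSSaCS}, 2001.

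\bibitem[MIT26]{MIT26}
MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch.
ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem[PP06]{PP06}
N.~Piterman and A.~Pnueli.
Faster solutions of Rabin and Streett games. In \emph{LICS}, 2006.

\bibitem[RV21]{RV21}
S.~Rajasekaran and M.~Y.~Vardi.
Nash equilibria in finite-horizon multiagent concurrent games.
In \emph{AAMAS}, 2021. arXiv:2101.00716.

\bibitem[RV26]{RV26}
S.~Rajasekaran and M.~Y.~Vardi.
Modeling concurrent multi-agent systems. arXiv:2602.08452, 2026.

\bibitem[SH90]{SH90}
R.~E.~Stearns and H.~B.~Hunt III.
Power indices and easier hard problems. \emph{Mathematical Systems Theory} 23, 1990.

\bibitem[Umm08]{Umm08}
M.~Ummels.
The complexity of Nash equilibria in infinite multiplayer games. In \emph{FoSSaCS}, 2008.

\bibitem[Zie98]{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
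\emph{Theoretical Computer Science} 200, 1998.

\end{thebibliography}

\end{document}
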